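\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\upshape(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\DeclareMathOperator{\BDD}{BDD}
\DeclareMathOperator{\TUPLE}{TUPLE}
\newcommand{\cE}{\mathcal E}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Counting degenerate hypergraphs]{Counting degenerate hypergraphs in sparse pseudorandom hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hypergraphs, counting lemma, pseudorandomness, degeneracy}

\begin{abstract}
Kohayakawa, Mota, Schacht and Taraz proved a counting lemma for linear connector-free $d$-degenerate $k$-uniform hypergraphs. It applies to pseudorandom hosts of density $p\gg n^{-1/(kd)}$ in which joint neighbourhoods of up to $kd$ sets are bounded. We replace $kd$ by $2d$ for every $k$, and by $(2-2^{1-k}+o(1))d$ for large $d$. For graphs this lowers the parameter $2d$ of Kohayakawa, R\"odl and Sissokho to $(3/2+o(1))d$. We also show that, at a higher density, it suffices to bound joint neighbourhoods of up to $d$ sets, which is best possible. For graphs the density needed for this is $p\gg n^{-1/(2d-1)}$, and the exponent is sharp for $d=2$. In particular, $kd$ cannot in general be replaced by $d$.
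\end{abstract}

\maketitle

\section{Introduction}

A counting lemma states that a pseudorandom host contains about as many copies of a fixed graph or hypergraph as a random host of the same density. For dense graphs, the work of Thomason~\cite{Th} and of Chung, Graham and Wilson~\cite{CGW} shows that it is enough to control most degrees and codegrees. Sparse hosts require further assumptions, such as strong jumbledness~\cite{CFZ14} or a pseudorandom majorant~\cite{CFZ15}. Here we work in the setting of Kohayakawa, R\"odl and Sissokho~\cite{KRS} and of Kohayakawa, Mota, Schacht and Taraz~\cite{KMST}, where the further assumption is an upper bound on joint neighbourhoods.

Let $k\ge2$ and let $G=(V,E)$ be a $k$-uniform hypergraph, or \emph{$k$-graph}, on $n$ vertices. For $W\in\binom V{k-1}$, let $N_G(W)$ be the set of vertices $y$ with $W\cup\{y\}\in E$.

\begin{property}[Boundedness]
$G$ satisfies $\BDD(b,C,p)$ if
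\[
|N_G(W_1)\cap\dots\cap N_G(W_r)|\le Cnp^r
\]
whenever $1\le r\le b$ and $W_1,\dots,W_r\in\binom V{k-1}$ are distinct.
\end{property}

\begin{property}[Tuples]
$G$ satisfies $\TUPLE(s,\delta,p)$ if, for each $1\le r\le s$, the inequality
\[
\big||N_G(W_1)\cap\dots\cap N_G(W_r)|-np^r\big|<\delta np^r
\]
fails for at most a $\delta$-fraction of the families of $r$ distinct sets $W_i\in\binom V{k-1}$.
\end{property}

\begin{definition}
$G$ is \emph{$(b,C,s,\delta,p)$-pseudorandom} if it has $p\binom nk$ edges and satisfies $\BDD(b,C,p)$ and $\TUPLE(s,\delta,p)$.
\end{definition}

We write $\cE(H,G)$ for the set of embeddings of $H$ into $G$, that is, of injective maps that send edges to edges. A $k$-graph is \emph{linear} if any two edges share at most one vertex. An edge $e$ of a linear $k$-graph is a \emph{connector} if some vertex outside $e$ lies in $k$ edges that meet $e$. Thus connector-free graphs are the triangle-free ones.

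Given an ordering of $V(H)$, the \emph{back edges} at a vertex $u$ are the edges whose last vertex is $u$. The \emph{width} of the ordering is the largest number of back edges at a vertex. We call $H$ \emph{$d$-degenerate} if it has an ordering of width at most $d$. Let $d_H$ be the least such $d$, let $\Delta(H)$ be the maximum degree, and put $D_H=\min\{kd_H,\Delta(H)\}$.

The main result of~\cite{KMST}, whose case $k=2$ is due to~\cite{KRS}, is the following. {\sl Let $H$ be linear and connector-free, let $\eps>0$ and $C>1$, and let $n^{-1/D_H}\ll p=o(1)$. If $\delta$ is small and $n$ is large, then every $(D_H,C,2,\delta,p)$-pseudorandom $G$ satisfies}
\begin{equation}\label{eq:count}
\big||\cE(H,G)|-n^{v(H)}p^{e(H)}\big|<\eps n^{v(H)}p^{e(H)}.
\end{equation}
We know of no later improvement of $D_H$, even for graphs. This parameter governs both the order of boundedness and the density, and it is useful to separate the two roles.

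\begin{definition}
A $k$-graph $H$ is \emph{$(b,D)$-countable} if for all $\eps>0$ and $C>1$ there are $\delta,A>0$ such that \eqref{eq:count} holds for every $n$-vertex $(b,C,2,\delta,p)$-pseudorandom $k$-graph $G$ with $p\ge An^{-1/D}$.
\end{definition}

Countability is preserved when $b$ or $D$ increases, and it does not require $p=o(1)$. Our main result removes the factor $k$ from $D_H$ and, for large $d$, goes below $2d$.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $d\ge1$. Every linear, connector-free, $d$-degenerate $k$-graph is $(D,D)$-countable, where
\[
D=\min\Big\{2d,\ \big\lceil(2-2^{1-k})d+2\sqrt{d\ln d}\,\big\rceil\Big\}.
\]
\end{theorem}

At a higher density, the order of boundedness can be lowered all the way to $d$.

\begin{theorem}\label{thm:bdd}
Let $k,d\ge2$. Every linear, connector-free, $d$-degenerate $k$-graph $H$ is $(d,D)$-countable in each of the following cases:
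\begin{enumerate}
\item $D=\max\{2,\Delta(H)\}$;
\item $D=2kd$;
\item $k=2$ and $D=2d-1$.
\end{enumerate}
\end{theorem}

Apart from the trivial case of matchings, Theorems~\ref{thm:main} and~\ref{thm:bdd}(i) together contain the result of~\cite{KMST}.

The assumptions on $H$ can be relaxed as well. A set of vertices is \emph{stable} if it contains no edge. Call an ordering of $V(H)$ \emph{admissible} if, for every vertex $u$, the sets $e\setminus\{u\}$, with $e$ a back edge at $u$, are pairwise disjoint and have a stable union.

\begin{theorem}\label{thm:adm}
Let $k\ge2$ and $d\ge1$, and let $H$ be a $k$-graph with an admissible ordering of width at most $d$. Then $H$ is $(d+1,kd)$-countable. If $H$ is linear, then it is also $(2d,2d)$-countable.
\end{theorem}

Every ordering of a linear connector-free $k$-graph is admissible (Fact~\ref{fact:stable}). Hence, at the density $p\gg n^{-1/(kd_H)}$ of~\cite{KMST}, boundedness of order $d_H+1$ is enough. Theorem~\ref{thm:adm} also covers all $1$-degenerate $k$-graphs, linear or not, and all linear $k$-graphs with $d_H<k$, with or without connectors.

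The natural hope is that $D_H$ could simply be replaced by $d_H$. The second part of our last result shows that this is false.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item For all $k,d\ge2$ there is a linear connector-free $k$-graph $H$ with $d_H=d$ that is not $(d-1,D)$-countable for any $D$.
\item There is a triangle-free $2$-degenerate graph $F$ on $11$ vertices with the following property. For every $\delta>0$ there are arbitrarily large $(2,5,2,\delta,p)$-pseudorandom graphs with $p=(1/2+o(1))n^{-1/3}$ that contain no copy of $F$.
\end{enumerate}
\end{theorem}

So the order of boundedness in Theorem~\ref{thm:bdd} is optimal for all $k$ and $d$, and the density exponent in Theorem~\ref{thm:bdd}(iii) is optimal for $d=2$. We do not determine the optimal exponent in general.

As in~\cite{KRS,KMST}, we embed $H$ one vertex at a time, and must show that few partial embeddings send the neighbourhood of the next vertex to an atypical tuple. Those papers move this neighbourhood to the front of the ordering, which costs a factor $k$ in the width. We keep the ordering and instead delete the other vertices in stages. At each stage we double a suitable set of vertices and apply the Cauchy--Schwarz inequality. Doubling is a standard device in this area (see~\cite{CFZ15}), and bounds on two glued copies of a graph are used to control rooted counts in~\cite{CFSZ}. The gain here comes from the choice of the doubled set, which for large $d$ is a random half of the available vertices.

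Section~\ref{sec:aux} collects auxiliary results, and Section~\ref{sec:doubling} contains the Doubling Lemma. The four theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:remarks} lists what remains open.

\section{Auxiliary results}\label{sec:aux}

For a vertex $z$ of a $k$-graph $J$, let $\Gamma_J(z)$ be the set of other vertices that share an edge with $z$. We write $J-Q$ for $J[V(J)\setminus Q]$.

\subsection{Typical tuples and spread sets}

Fix integers $b,D\ge2$. If $H$ is not $(b,D)$-countable, then for some $\eps$ and $C$ there is a sequence of $(b,C,2,\delta,p)$-pseudorandom $k$-graphs $G=(V,E)$, all violating \eqref{eq:count}, along which
\[
\delta\to0\qquad\text{and}\qquad np^D\to\infty.
\]
Until the end of Section~\ref{sec:bddproof} we consider an arbitrary sequence of $(b,C,2,\delta,p)$-pseudorandom $k$-graphs with these two limits. All asymptotic notation refers to this sequence, and we may assume that $np^D\ge1$.

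For a fixed $k$-graph $J$, put $M(J)=n^{v(J)}p^{e(J)}$. Let $\mu_J$ be the measure on $\cE(J,G)$ that gives each embedding the weight $1/M(J)$, and let $t(J)$ be its total mass. To prove that $H$ is $(b,D)$-countable, it suffices to show that $t(H)\to1$.

\begin{fact}\label{fact:greedy}
If $J$ is $b$-degenerate, then $|\cE(J,G)|\le C^{v(J)}M(J)$.
\end{fact}

\begin{proof}
Embed the vertices in an ordering of width at most $b$. By $\BDD(b,C,p)$, a vertex with $r$ back edges has at most $Cnp^r$ possible images.
\end{proof}

The next lemma is essentially~\cite[Lemma~2.3]{KMST}. We include a short proof. Put
\[
\kappa_r(W_1,\dots,W_r)=\frac{|N_G(W_1)\cap\dots\cap N_G(W_r)|}{np^r}.
\]

\begin{lemma}\label{lem:tuple}
Let $1\le r\le D$, and let $W_1,\dots,W_r$ be independent and uniform in $\binom V{k-1}$. Then $\kappa_r\to1$ in probability.
\end{lemma}

\begin{proof}
For a uniform $W\in\binom V{k-1}$ and distinct $y,y'\in V$, let
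\[
a(y)=\PP\big(y\in N_G(W)\big)/p,\qquad a(y,y')=\PP\big(y,y'\in N_G(W)\big)/p^2.
\]
Every $W$ with $y,y'\in N_G(W)$ can be written in $k-1$ ways as $Y\cup\{w\}$, where $|Y|=k-2$ and $w\in N_G(Y\cup\{y\})\cap N_G(Y\cup\{y'\})$. So there are at most $\binom n{k-2}Cnp^2/(k-1)$ such sets $W$, and $a(y,y')\le2C$ for large $n$. In the same way $a(y)\le2C$. Double counting gives
\begin{equation}\label{eq:moments}
\EE\kappa_r=\frac1n\sum_ya(y)^r,\qquad
\EE\kappa_r^2=\frac1{n^2}\sum_{y\ne y'}a(y,y')^r+O\Big(\frac1{np^r}\Big),
\end{equation}
and the error term is $o(1)$.

For $r\in\{1,2\}$, properties $\BDD(2,C,p)$ and $\TUPLE(2,\delta,p)$ imply that $\EE\kappa_r\to1$ and $\EE\kappa_r^2\to1$. Here the event $W_1=W_2$ contributes at most $C^2/(np^2)=o(1)$. By \eqref{eq:moments}, both $a(y)$ and $a(y,y')$ have mean and mean square $1+o(1)$, so both tend to $1$ in probability. Since they are bounded, \eqref{eq:moments} now yields $\EE\kappa_r\to1$ and $\EE\kappa_r^2\to1$ for every $r\le D$.
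\end{proof}

A family $B$ of injective maps $S\to V$, depending on $G$, is \emph{small} if $|B|=o(n^{|S|})$. We say that a stable set $S\subset V(J)$ is \emph{spread} in $J$ if
\[
\mu_J(x|_S\in B)=o(1)\qquad\text{for every small }B.
\]
This holds trivially when $S=V(J)$.

For $z\in V(J)$ of degree $r$ and $x\in\cE(J-z,G)$, let $\phi_z(x)$ be the number of extensions of $x$ to an embedding of $J$, divided by $np^r$. Then, for every $X\subset\cE(J-z,G)$,
\begin{equation}\label{eq:marginal}
\mu_J\big(x|_{V(J)\setminus\{z\}}\in X\big)=\int_X\phi_z\,d\mu_{J-z}.
\end{equation}

\begin{lemma}\label{lem:vertex}
Let $z\in V(J)$ have degree $r\le D$, and suppose that the edges through $z$ meet only in $z$. Suppose also that $t(J-z)\to1$ and that $\Gamma_J(z)$ is stable and spread in $J-z$. Then
\begin{enumerate}
\item $\int\max\{1-\phi_z,0\}\,d\mu_{J-z}=o(1)$;
\item if $r\le b$, then $t(J)\to1$.
\end{enumerate}
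\end{lemma}

\begin{proof}
The case $r=0$ is clear. Otherwise let $W_i\cup\{z\}$, for $1\le i\le r$, be the edges through $z$. Excluding the vertices already used by $x$, we get
\[
\phi_z(x)=\kappa_r\big(x(W_1),\dots,x(W_r)\big)-O\big(1/(np^r)\big).
\]
The sets $W_i$ are disjoint. So, by Lemma~\ref{lem:tuple}, there is $\eta=o(1)$ such that the injective maps $\Gamma_J(z)\to V$ with $|\kappa_r-1|>\eta$ form a small family. Hence $\phi_z=1+o(1)$ uniformly outside a set of $\mu_{J-z}$-measure $o(1)$. This gives (i). If $r\le b$, then $\phi_z\le C$ everywhere, and (ii) follows from \eqref{eq:marginal}.
\end{proof}

\subsection{Linear connector-free hypergraphs}

\begin{fact}\label{fact:stable}
If $J$ is linear and connector-free, then $\Gamma_J(z)$ is stable for every $z\in V(J)$.
\end{fact}

\begin{proof}
An edge inside $\Gamma_J(z)$ meets each edge through $z$ in at most one vertex. It therefore meets $k$ of them and is a connector.
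\end{proof}

The next proof adapts the argument by which F\"uredi and Gy\'arf\'as~\cite{FG} extended Mantel's theorem to linear hypergraphs.

\begin{lemma}\label{lem:edges}
Let $J$ be a linear, connector-free, $d$-degenerate $k$-graph on $v$ vertices.
\begin{enumerate}
\item If $v\ge kd$, then $e(J)\le d\big(v-(k-1)d\big)$.
\item If $S$ is stable and $|S|\le(k-1)d$, then $e(J)\le d(v-|S|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $v\le kd$, and let $z$ be a vertex of maximum degree $\Delta$. If $\Delta\le d$, then (ii) holds because every edge has a vertex outside $S$. Moreover $e(J)\le vd/k$, which is (i) when $v=kd$. If $\Delta>d$, we use that every edge has a vertex outside $\Gamma_J(z)$. This gives
\[
e(J)\le\Delta\big(v-(k-1)\Delta\big)\le d\big(v-(k-1)d\big),
\]
where the second inequality holds because $(k-1)(\Delta+d)\ge kd\ge v$. Both assertions follow.

For $v>kd$, assertion (i) follows by induction on deleting a vertex of degree at most $d$, and it implies (ii).
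\end{proof}

\section{Doubling Lemma and corollaries}\label{sec:doubling}

Throughout this section, $J$ is a $k$-graph with an ordering of width at most $d$, where $1\le d\le b$. Induced subhypergraphs inherit the ordering.

\subsection{Doubling Lemma}

For $Q\subset V(J)$, let $\partial(Q)$ be the number of edges that meet $Q$. We call a nonempty set $Q$ \emph{light} if
\begin{enumerate}[label=\upshape(L\arabic*)]
\item at every vertex $u$ there are at most $b-d$ back edges $e$ such that $e\setminus\{u\}$ meets $Q$;
\item $\partial(Q)\le D|Q|$.
\end{enumerate}

\begin{lemma}[Doubling Lemma]\label{lem:doubling}
Let $Q$ be an inclusion-minimal light set and let $U=V(J)\setminus Q$. There is a constant $K=K(C,v(J))$ such that every $X\subset\cE(J[U],G)$ satisfies
\[
\mu_J(x|_U\in X)\le K\,\mu_{J[U]}(X)^{1/2}.
\]
\end{lemma}

\begin{proof}
Condition (L1) passes to subsets. By minimality, $\partial(Q\setminus I)\ge D|Q\setminus I|$ for every nonempty $I\subset Q$. Hence, for every $I\subset Q$,
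\[
e(J[U\cup I])-e(J[U])=\partial(Q)-\partial(Q\setminus I)\le D|I|.
\]
Since $p\le1$ and $np^D\ge1$, it follows that
\begin{equation}\label{eq:safe}
M(J[U\cup I])\ge M(J[U]).
\end{equation}

Let $J_I$ be the union of two copies of $J$ glued along $J[U\cup I]$. Order its vertices as in $J$, placing the two copies of each vertex of $Q\setminus I$ consecutively. Each copy of such a vertex has at most $d$ back edges. At a vertex of $U\cup I$, a back edge of $J$ gives two back edges of $J_I$ if it meets $Q\setminus I$, and one otherwise. So (L1) shows that $J_I$ is $b$-degenerate. With $h=v(J)$, Fact~\ref{fact:greedy} and \eqref{eq:safe} give
\begin{equation}\label{eq:glued}
|\cE(J_I,G)|\le C^{2h}\frac{M(J)^2}{M(J[U\cup I])}\le C^{2h}\frac{M(J)^2}{M(J[U])}.
\end{equation}

Colour the vertices of $G$ independently and uniformly with the elements of $V(J)$. Call an embedding $x$ of $J$ \emph{aligned} if $x(u)$ has colour $u$ for every $u$. This happens with probability $h^{-h}$. We may therefore fix a colouring for which the set $Y$ of aligned embeddings with $x|_U\in X$ satisfies
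\[
\mu_J(x|_U\in X)\le h^h|Y|/M(J).
\]
Suppose that $x,x'\in Y$ agree on $U$, and let $I$ be the set of vertices of $Q$ on which they agree. Since both are aligned, $x(u)\ne x'(u')$ whenever $u\ne u'$. Thus $x$ and $x'$ together form an embedding of $J_I$, and this embedding determines the pair. By the Cauchy--Schwarz inequality and \eqref{eq:glued},
\[
|Y|^2\le|X|\sum_{I\subset Q}|\cE(J_I,G)|\le2^hC^{2h}M(J)^2\mu_{J[U]}(X).
\]
The lemma follows with $K=(\sqrt2\,Ch)^h$.
\end{proof}

\begin{corollary}\label{cor:spread}
Let $S\subset V(J)$ be stable. Suppose that $J[U]$ has a light set disjoint from $S$ whenever $S\subsetneq U\subset V(J)$. Then $S$ is spread in $J$.
\end{corollary}

\begin{proof}
We use induction on $|V(J)\setminus S|$, the case $V(J)=S$ being trivial. Take a minimal light set $Q$ disjoint from $S$. For every small $B$, Lemma~\ref{lem:doubling} and the induction hypothesis give
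\[
\mu_J(x|_S\in B)\le K\,\mu_{J-Q}(x|_S\in B)^{1/2}=o(1).\qedhere
\]
\end{proof}

\subsection{Finding light sets}

\begin{lemma}\label{lem:light}
Let $S\subsetneq V(J)$ be stable with $|S|\le(k-1)d$. Then $J$ has a light set disjoint from $S$ in each of the following cases:
\begin{enumerate}
\item the ordering is admissible, $b=d+1$ and $D=kd$;
\item $J$ is linear and $b=D=2d$;
\item $J$ is linear and connector-free, and $b=D=\lceil(2-2^{1-k})d+2\sqrt{d\ln d}\,\rceil<2d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=V(J)\setminus S$.

(i) Take $Q=\{z\}$, where $z$ is the last vertex of $T$. By admissibility, every $u\ne z$ has at most one back edge containing $z$. This is (L1). An edge through $z$ has its last vertex in $S\cup\{z\}$, so $\partial(Q)\le d+|S|\le kd$.

(ii) Take $Q=T$, so that (L1) holds because $b-d=d$. If $|T|\ge(k-1)d$, then $e(J)\le d(|T|+|S|)\le2d|T|$. Otherwise $v(J)<2(k-1)d$, and by linearity all degrees are less than $2d$. In both cases (L2) holds.

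(iii) Put $\lambda=2-2^{1-k}$. The assumption $D\le2d-1$ gives $2\sqrt{d\ln d}+1\le2^{1-k}d$. Hence $d\ge2^{k-1}\ge k$ and $d>16\ln d>11$. In particular,
\begin{equation}\label{eq:constants}
2\sqrt{d\ln d}-1\ge\sqrt{2d\ln d}\qquad\text{and}\qquad D>\lambda d+4.
\end{equation}
By Lemma~\ref{lem:edges}(ii), we have $e(J)\le d|T|$. So the set $T_0$ of vertices of $T$ with degree at most $kd^2$ has size at least $(1-1/d)|T|$.

Let $Q_0$ contain each vertex of $T_0$ independently with probability $1/2$. For $u\in V(J)$, let $Z_u$ count the back edges $e$ at $u$ such that $e\setminus\{u\}$ meets $Q_0$. Call $u$ \emph{overloaded} if $Z_u>D-d$. Obtain $Q$ from $Q_0$ by deleting all vertices of $e\setminus\{u\}$, for every overloaded $u$ and every back edge $e$ at $u$. Then $Q$ satisfies (L1).

Fix $z\in T_0$ and an edge through $z$ whose last vertex is $u\ne z$. Condition on $z\in Q_0$. By linearity, $Z_u-1$ is a sum of at most $d$ independent indicator variables, each with mean at most $1-2^{1-k}=\lambda-1$. If $u$ is overloaded, then by \eqref{eq:constants} this sum exceeds its mean by at least $\sqrt{2d\ln d}$. By Hoeffding's inequality, this has probability at most $d^{-4}$. Since $z$ lies in at most $kd^2\le d^3$ edges, we obtain $\PP(z\in Q)\ge(1-1/d)/2$. Using $D<2d$ and \eqref{eq:constants}, we conclude that
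\[
D\,\EE|Q|\ge\frac D2\Big(1-\frac1d\Big)^2|T|\ge\frac{D-4}2|T|>\frac{\lambda d}2|T|.
\]
On the other hand,
\[
\EE\,\partial(Q)\le(1-2^{-k})e(J)\le\frac{\lambda d}2|T|.
\]
So some outcome satisfies $\partial(Q)<D|Q|$. This set $Q$ is nonempty and light.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Counting by doubling}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:adm}]
Fix an admissible ordering $v_1,\dots,v_m$ of $V(H)$ of width at most $d$. In the setting of Theorem~\ref{thm:main}, one exists by Fact~\ref{fact:stable}. For each pair $(b,D)$ in the two theorems, one of the three cases of Lemma~\ref{lem:light} applies to all induced subhypergraphs of $H$. In each case $\min\{b,D\}\ge\max\{d,2\}$.

Let $H_i=H[\{v_1,\dots,v_i\}]$. We show by induction that $t(H_i)\to1$, starting from $t(H_1)=1$. Let $i>1$. The set $S=\Gamma_{H_i}(v_i)$ is stable and has at most $(k-1)d$ vertices. By Lemma~\ref{lem:light} and Corollary~\ref{cor:spread}, it is spread in $H_{i-1}$. The edges of $H_i$ through $v_i$ meet only in $v_i$, and there are at most $d$ of them. Thus Lemma~\ref{lem:vertex}(ii) gives $t(H_i)\to1$.
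\end{proof}

\subsection{The optimal order of boundedness}\label{sec:bddproof}

When $b=d$, condition (L1) leaves no room for doubling, and we argue differently. Once the total number of embeddings is known, a lower bound on the typical number of extensions forces a matching upper bound, as in Scheff\'e's lemma. This lets us delete vertices whose degree exceeds $b$. The following lemma provides such vertices.

\begin{lemma}\label{lem:low}
Let $H$, $d$ and $D$ be as in Theorem~\ref{thm:bdd}, and let $J$ be an induced subhypergraph of $H$. If $R\subsetneq V(J)$ and $|R|\le(k-1)D$, then some vertex outside $R$ has degree at most $D$ in $J$.
\end{lemma}

\begin{proof}
Case (i) of Theorem~\ref{thm:bdd} is trivial. In the other two cases, suppose that all vertices of $T=V(J)\setminus R$ have degree at least $D+1$, and pick $z\in T$. Since $|\Gamma_J(z)|\ge(k-1)(D+1)>|R|$, there is a vertex $z'\in\Gamma_J(z)\cap T$. By Fact~\ref{fact:stable}, every edge through $z'$ has a vertex outside $\Gamma_J(z)$, and by linearity these vertices are distinct. So $v(J)\ge k(D+1)$ and $|T|\ge D+k$.

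Let $D=2kd$. Let $L$ consist of the last $D$ vertices of $T$ in an ordering of width at most $d$. An edge that meets $L$ has its last vertex in $L\cup R$, so there are at most $kdD$ such edges. Using $j\le1+\binom j2$ and linearity, we get the contradiction
\[
D(D+1)\le\sum_{e\in E(J)}|e\cap L|\le kdD+\binom D2<D^2.
\]

Now let $k=2$ and $D=2d-1$. Since $|T|>2d$, Lemma~\ref{lem:edges}(i) applies to both $J$ and $J[T]$. Summing the degrees over $T$, we get the contradiction
\[
2d|T|\le e(J)+e(J[T])\le d(|T|+|R|-d)+d(|T|-d)\le2d|T|-d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bdd}]
Put $b=d$. We prove two statements for all induced subhypergraphs $J$ of $H$, by induction on $v(J)$:
\begin{enumerate}[label=\upshape(\alph*)]
\item $t(J)\to1$;
\item every stable set $R\subset V(J)$ with $|R|\le(k-1)D$ is spread in $J$.
\end{enumerate}
Both are clear if $J$ has no edges. Otherwise let $z$ be any vertex of degree at most $D$ in $J$. The set $\Gamma_J(z)$ is stable and has at most $(k-1)D$ vertices. By the induction hypothesis for $J-z$, Lemma~\ref{lem:vertex} applies to $z$.

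A vertex of minimum degree in $J$ has degree at most $\min\{d,D\}$. Hence (a) follows from Lemma~\ref{lem:vertex}(ii).

For (b), we may assume that $R\ne V(J)$. Lemma~\ref{lem:low} gives a vertex $z\notin R$ of degree at most $D$. By \eqref{eq:marginal}, statement (a) and Lemma~\ref{lem:vertex}(i),
\[
\int|\phi_z-1|\,d\mu_{J-z}=t(J)-t(J-z)+2\int\max\{1-\phi_z,0\}\,d\mu_{J-z}=o(1).
\]
So, for every small family $B$ of maps on $R$, equation \eqref{eq:marginal} and statement (b) for $J-z$ give
\[
\mu_J(x|_R\in B)\le\mu_{J-z}(x|_R\in B)+o(1)=o(1).
\]
This completes the induction. Statement (a) for $J=H$ proves the theorem.
\end{proof}

\subsection{Constructions}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Let $\ell>k$ be a large prime. For $a,c\in\mathbb Z_\ell$, put
\[
W_{a,c}=\{(i,a+ic)\colon1\le i\le k-1\}\subset\{1,\dots,k-1\}\times\mathbb Z_\ell.
\]
Sets with different indices share at most one vertex, and sets with the same $c$ are disjoint. For each $c$, form $\lfloor\ell/d\rfloor$ disjoint groups of $d$ sets $W_{a,c}$. For each group, add a new vertex and the $d$ edges that it forms with the sets of the group.

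The resulting $k$-graph $H$ is linear and $d$-degenerate. It is $k$-partite, and hence connector-free. As $\ell\to\infty$ we have $e(H)/v(H)\to d$. We fix $\ell$ with $e(H)>(d-1)v(H)$, which also gives $d_H=d$.

Given $D$, let $p_0=n^{-\gamma}$ with $0<\gamma<1/\max\{d,D\}$. By Chernoff's inequality, the binomial random $k$-graph of density $p_0$ has the following properties with high probability. It has $(1+o(1))p_0\binom nk$ edges, and any $r\le d$ distinct $(k-1)$-sets have $(1+o(1))np_0^r$ common neighbours. Take such a $k$-graph, and obtain $G$ by adding all edges inside a set $P$ of $\lfloor p_0^{d-1}n\rfloor$ vertices.

The density of $G$ is $p=(1+o(1))p_0\gg n^{-1/D}$. Joint neighbourhoods grow by at most $|P|$, so $\BDD(d-1,3,p)$ holds. Only the neighbourhoods of sets inside $P$ change, so $\TUPLE(2,o(1),p)$ holds. However,
\[
|\cE(H,G)|\ge(1-o(1))(p^{d-1}n)^{v(H)}\gg n^{v(H)}p^{e(H)}.\qedhere
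\]
\end{proof}

Up to inessential details, the host in the next proof is the triangle-free pseudorandom graph of Conlon~\cite{Co}. What we add is the graph $F$ that it avoids.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
To build $F$, start with two non-adjacent vertices $a_1,a_2$ and add, in this order,
\begin{itemize}
\item vertices $b_1,b_2,x$, each joined to $a_1$ and $a_2$;
\item a vertex $y$ joined to $b_1$ and $b_2$;
\item vertices $c_1,c_2,c_3$, each joined to $x$ and $y$;
\item a vertex $z$ joined to $c_1$ and $c_2$;
\item a vertex $w$ joined to $z$ and $c_3$.
\end{itemize}
Each new vertex is joined to two non-adjacent vertices, so $F$ is triangle-free and $2$-degenerate.

Let $q$ be a large prime power, and equip $\mathbb F_q^4$ with a non-degenerate alternating form. Let $V$ be the set of points of the associated projective space, so that $n=q^3+q^2+q+1$. For distinct points $u,v$, the set $\{u,v\}^\perp$ is a line and has $q+1$ points. If $u\perp v$, then it is the line through $u$ and $v$, and we call this line \emph{isotropic}. Every point lies on $q+1$ isotropic lines. Independently for each isotropic line, colour its points uniformly at random with two colours, and join the pairs that receive different colours. Let $G$ be the union of these bipartite graphs.

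Every degree in $G$ has distribution $\mathrm{Bin}(q^2+q,1/2)$. Suppose that $u\not\perp v$. Then the $2(q+1)$ lines that join $u$ or $v$ to a point of $\{u,v\}^\perp$ are isotropic and distinct. So the codegree of $u$ and $v$ has distribution $\mathrm{Bin}(q+1,1/4)$. By Chernoff's inequality, we can fix $G$ such that all degrees are $(1+o(1))q^2/2$ and all non-orthogonal pairs have codegree $(1+o(1))q/4$. The density of $G$ then satisfies
\[
p=\frac{1+o(1)}{2q}=\Big(\frac12+o(1)\Big)n^{-1/3},\qquad np^2=(1+o(1))\frac q4.
\]
Orthogonal pairs make up an $O(1/q)$-fraction of all pairs, and their codegree is at most $q+1$. Hence $G$ is $(2,5,2,o(1),p)$-pseudorandom.

Suppose that $G$ contains a copy of $F$, and use the same names for its vertices. The points $b_1,b_2,x$ lie on the line $\{a_1,a_2\}^\perp$, which is spanned by $b_1$ and $b_2$. Since $y$ is orthogonal to $b_1$ and $b_2$, it is orthogonal to $x$. So the line $L$ through $x$ and $y$ is isotropic. A common neighbour of two distinct points of $L$ lies in $L^\perp=L$. Therefore $c_1,c_2,c_3$ lie on $L$, then so does $z$, and then so does $w$. Now $xc_1zwc_3$ is a cycle of length five in the bipartite graph $G[L]$, which is impossible.
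\end{proof}

\section{Concluding remarks}\label{sec:remarks}

For $d\ge2$, let $D_k(d)$ be the least integer $D$ such that every linear, connector-free, $d$-degenerate $k$-graph is $(D,D)$-countable. We have shown that
\[
d\le D_k(d)\le\min\big\{2d,\ \lceil(2-2^{1-k})d+2\sqrt{d\ln d}\,\rceil\big\},
\]
that $D_2(d)\le2d-1$, and that $D_2(2)=3$. We have not been able to decide whether $D_k(d)=(1+o(1))d$ for fixed $k$, or whether $D_k(d)>d$ for any pair $(k,d)\ne(2,2)$.

The other question that we leave open concerns connectors. For $k=2$ they cannot be permitted in general, since the hosts of Theorem~\ref{thm:sharp}(ii) are triangle-free. For $k\ge3$, Theorem~\ref{thm:adm} permits some of them, but we do not know whether every linear $k$-graph is $(b,D)$-countable for suitable $b$ and $D$. The Fano plane, which has no admissible ordering, is a natural test case.

\end{document}
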